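\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\wt}{\tilde{\tau}}
\newcommand{\D}{\partial}
\newcommand{\Db}{\bar{\partial}}

\begin{document}

\title{Track billiards and thin lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bunimovich and Del Magno that a billiard in a closed channel made of suitable circular bends and long straight pieces is hyperbolic. All the reflections in a bend act together as a single thin lens, and one trigonometric inequality keeps the power of this lens away from zero. We recover the original condition on the straight pieces, and allow more bends, including right-angle bends of any width. We also prove that almost every orbit hits the curved boundary, a fact that the original argument uses without proof.
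\end{abstract}

\maketitle

\section{Introduction}
Hyperbolic billiards with both focusing and dispersing walls are usually designed by keeping these walls far apart \cite{w2,cm}. Track billiards are an exception. A track is a closed channel of constant width assembled from rectangles and sectors of annuli, called straight and circular guides. Bunimovich and Del Magno \cite{bd} proved that the billiard in a track is hyperbolic if the straight guides are long, and every circular guide either turns by at least $\pi$ or has inner radius less than half its outer radius. Related channels were studied numerically in \cite{hp}, and another exception to the usual design appears in \cite{bl}.

In this paper, we give a simpler proof of that theorem. The only earlier proof known to us, the one in \cite{bd}, works with the return map to the outer arc of a guide. It estimates the twist of this map separately for the two types of guides, and needs a further comparison with enlarged guides for orbits that begin or end on the inner arc. We follow the line carrying the particle instead. Both arcs rotate this line about their common center, so any sequence of reflections in a guide is one shear, or in optical terms one thin lens (Lemma \ref{le:lens}). A single estimate of this shear covers both types of guides and every way of entering and leaving them (Lemma \ref{le:power}). What remains is a product of positive $2\times2$ matrices. The estimate also lowers the required turning angle from $\pi$ to anything above $4\arcsin(1/3)\approx 78^\circ$.

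One point needs more attention than it receives in \cite{bd}. It is asserted there that every orbit traveling along the track hits an arc. This is evident if some guide turns by at least $\pi$, but it can fail otherwise (Remark \ref{re:example}). We prove that the exceptional orbits always form a null set.

The focal length of a guide, Condition H and the use of angular momentum are taken from \cite{bd}. Coordinates on the space of lines are classical \cite{t}. Positive matrices and increasing quadratic forms are standard tools of Wojtkowski \cite{w1} and Markarian \cite{m}, and the treatment of a series of reflections as an optical device placed between long free flights follows \cite{w3}. The result on exceptional orbits adapts an energy estimate from \cite{o}. We do not discuss the 3-dimensional tracks of \cite{bd}.

Section \ref{se:tracks} contains the definitions, the main result and the two lemmas on circular guides. Hyperbolicity is proved in Section \ref{se:hyp}. These two sections replace the proof in \cite{bd}. Section \ref{se:flat}, which is independent of them, deals with the exceptional orbits.

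\section{Track billiards}\label{se:tracks}

\subsection{Definitions}
A \emph{circular guide} is a sector of angle $\alpha\in(0,2\pi)$ of an annulus with radii $R>r>0$, and a \emph{straight guide} is a rectangle. A \emph{track} $Q$ is a tubular neighborhood of a $C^1$ Jordan curve in $\R^2$, formed by finitely many alternating circular and straight guides of equal width. We number the circular guides cyclically, and write $l_i$ for the length of the straight guide joining the $i$th to the $(i+1)$st.

Let $T$ be the billiard map of $Q$. Its phase space $M$ has coordinates $(s,\theta)$, the arclength on $\D Q$ and the angle between the outgoing velocity and $\D Q$. It carries the metric $ds^2+d\theta^2$ and the invariant probability measure $\mu$ proportional to $\sin\theta\,ds\,d\theta$. We discard the null set of orbits that are tangent to $\D Q$ or hit an endpoint of an arc. By Oseledets' theorem, in its standard form for billiards \cite[Section 3.1]{cm}, the two Lyapunov exponents of $T$ exist almost everywhere, are constant along orbits, and add up to zero. The map $T$ is \emph{hyperbolic} if they are non-zero almost everywhere.

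\subsection{Unidirectionality and passages}
The component of the velocity along the track is constant in a straight guide. In a circular guide centered at the origin it equals $\pm p/|q|$, where $q$ is the position and $p$ is the angular momentum, which is conserved. Hence, outside the invariant null set $\{\theta=\pi/2\}$, which we also discard, the particle crosses the guides one after another, each in finite time. A \emph{passage} is the sequence of collisions during one crossing of a circular guide, provided that there is at least one.

\subsection{Main result}
\begin{definition}
A circular guide is \emph{admissible} if
\[
\beta:=\max\left\{\sin\frac{\alpha}{4},\ \frac{R-r}{R+r}\right\}>\frac13 .
\]
For such a guide, we set $c=(3\beta-1)(1/R+1/r)>0$.
\end{definition}

The guides considered in \cite{bd} are those of \emph{type A} ($\alpha\ge\pi$) and of \emph{type B} ($r/R<1/2$). Both types are admissible, so the next theorem contains \cite[Theorem 2.3]{bd}.

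\begin{theorem}\label{th:main}
If the circular guides of a track are admissible and its straight guides are long enough, then $T$ is hyperbolic. It suffices that
\[
l_i>\left(R_i+\frac{2}{c_i}\right)+\left(R_{i+1}+\frac{2}{c_{i+1}}\right)\qquad\text{for all } i .
\]
\end{theorem}

The sharper version in terms of focal lengths is Theorem \ref{th:hyper} below.

\subsection{Billiard dynamics in a circular guide}
Write $v=(\cos\varphi,\sin\varphi)$ for the velocity, and $v^\perp=(-\sin\varphi,\cos\varphi)$. A family of trajectories depending on a parameter $h$ is described to first order by its \emph{Jacobi vector}, the column vector with entries
\[
J=\langle \D_h q,v^\perp\rangle,\qquad J'=\D_h\varphi .
\]
A reflection in a straight wall only changes its sign. Moving a signed distance $t$ along a line multiplies it by $F(t)$, and a thin lens multiplies it by $L(K)$, where
\[
F(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
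L(K)=\begin{pmatrix}1&0\\K&1\end{pmatrix}.
\]

Consider a passage with $m$ collisions on the outer arc and $k$ on the inner arc. Its \emph{transfer matrix} $P$ takes the Jacobi vector just before the first collision to the one just after the last. Put the origin at the center of the guide. Reflecting the plane if necessary, we assume that $p=-\langle q,v^\perp\rangle$ is positive, and set
\[
a=\sqrt{R^2-p^2},\qquad b=\sqrt{r^2-p^2}.
\]
If $k\ge1$, then $p<r$. If $k=0$, terms containing $r$ or $b$ are to be omitted.

\begin{lemma}\label{le:lens}
We have
\[
P=F(-d_2)\,L(K)\,F(-d_1),\qquad K=\frac{2m}{a}-\frac{2k}{b}.
\]
Here $d_1$ equals $a$ or $-b$ according as the first collision is on the outer or the inner arc, and $d_2$ is determined in the same way by the last collision.
\end{lemma}

\begin{proof}
Call the point of a line nearest to the origin its \emph{foot}. Since $\D_hp=-J+\langle q,v\rangle J'$, the Jacobi vector at the foot is $(-\D_hp,\D_h\varphi)$. Every reflection preserves $p$. An outer one adds $2\arccos(p/R)$ to $\varphi$, and an inner one subtracts $2\arccos(p/r)$. Thus the passage adds to $\varphi$ the angle
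\[
2m\arccos(p/R)-2k\arccos(p/r),
\]
whose derivative in $p$ is $-K$. So $L(K)$ takes the Jacobi vector at the foot of the incoming line to the one at the foot of the outgoing line. These feet lie at signed distance $d_1$ before the first collision and $d_2$ after the last.
\end{proof}

\subsection{The power of the lens}
\begin{lemma}\label{le:power}
For every passage through an admissible guide, either $K\ge 2/R$ or $K\le -c$.
\end{lemma}

\begin{proof}
If $k=0$, then $K=2m/a\ge2/R$. Let $k\ge1$, and put
\[
n=2k+1\ge3,\qquad \eta=\frac{a-b}{a+b}.
\]
Since $p<r$, the collisions alternate between the two arcs. Hence $m\le k+1$, and
\[
-K\ \ge\ \frac{n-1}{b}-\frac{n+1}{a}=\left(\frac1a+\frac1b\right)(n\eta-1).
\]
As $a\le R$ and $b\le r$, it is enough to show that $n\eta\ge3\beta$. First, $b/a\le r/R$ gives $\eta\ge(R-r)/(R+r)$.

Next, let $\theta=\arctan(a/p)$ and $\psi=\arctan(b/p)$. A line at distance $p$ from the origin meets the annulus in two segments, each subtending the angle $\theta-\psi<\pi/2$. The path across the guide consists of $m+k+1\le n+1$ straight pieces, so $\alpha\le(n+1)(\theta-\psi)$. Using the concavity of the sine on $[0,\pi/2]$, we get
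\[
\eta=\frac{\sin(\theta-\psi)}{\sin(\theta+\psi)}
\ \ge\ \sin\frac{\alpha}{n+1}
\ \ge\ \frac{4}{n+1}\sin\frac{\alpha}{4}
\ \ge\ \frac3n\sin\frac{\alpha}{4}. \qedhere
\]
\end{proof}

\section{Hyperbolicity}\label{se:hyp}

\subsection{Focal length}
Take a passage through an admissible guide, and add a flight of length $\sigma$ at each end. With $t_1=\sigma-d_1$ and $t_2=\sigma-d_2$, Lemma \ref{le:lens} gives
\[
F(\sigma)PF(\sigma)=
\begin{pmatrix}1+Kt_2&t_1+t_2+Kt_1t_2\\K&1+Kt_1\end{pmatrix}
=:\begin{pmatrix}A&B\\K&D\end{pmatrix}.
\]
The quadratic polynomial $AD-1$ in $\sigma$ has leading coefficient $K^2>0$, and is negative where $A=0$. So there are real numbers $\tau_1>\tau_2$ such that
\begin{equation}\label{eq:roots}
KB=AD-1=K^2(\sigma-\tau_1)(\sigma-\tau_2).
\end{equation}
The equation $B=0$ says that a beam focused at distance $\sigma$ before the passage is focused again at distance $\sigma$ after it. Thus $\tau_1$ and $\tau_2$ are the fixed points of the map relating the two focusing times, and the following is \cite[Definition 3.3]{bd}.

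\begin{definition}
The \emph{focal length} $\wt$ of a guide is the supremum of $\tau_1$ over all passages through it.
\end{definition}

\begin{lemma}\label{le:focal}
An admissible guide satisfies $0<\wt\le R+2/c$. If $\sigma>\wt$, then for every passage the numbers $A,B,K,D$ have the same sign, and $KB\ge K^2(\sigma-\wt)^2$.
\end{lemma}

\begin{proof}
For a passage with $p>r$ we have $d_1=d_2=a$, so $B=0$ at $\sigma=a$. Hence $\wt>0$. If $\sigma>R+2/c$, then $t_1,t_2>2/c$. By Lemma \ref{le:power}, $A$ and $D$ are then both greater than $1$ or both less than $-1$, so $\sigma$ is not a root of \eqref{eq:roots}.

Now let $\sigma>\wt$. Then \eqref{eq:roots} gives the bound on $KB$, and $AD>0$. Differentiating \eqref{eq:roots} in $\sigma$ gives $K(A+D)>0$. So $A,B,D$ have the sign of $K$.
\end{proof}

\subsection{Lyapunov exponents}
A track with admissible guides satisfies \emph{Condition H} if
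\begin{equation*}
l_i>\wt_i+\wt_{i+1}\qquad\text{for all } i. \tag{H}
\end{equation*}
The next theorem contains \cite[Theorem 3.7]{bd}. By Lemma \ref{le:focal}, it implies Theorem \ref{th:main}.

\begin{theorem}\label{th:hyper}
If a track with admissible guides satisfies Condition H, then $T$ is hyperbolic.
\end{theorem}

\begin{proof}
Choose $\sigma_i>\wt_i$ with $l_i\ge\sigma_i+\sigma_{i+1}$ for all $i$. Enlarge the time interval of every passage through the $i$th guide by $\sigma_i$ at both ends. The enlarged intervals along a trajectory do not overlap. Indeed, between consecutive passages, in guides $i$ and $j$, the particle crosses either one straight guide joining them, or at least two straight guides, the first longer than $\sigma_i$ and the last longer than $\sigma_j$.

We follow the product $JJ'$. It does not decrease between passages, since its time derivative is $J'^2$ and straight walls leave it unchanged. Over an enlarged interval, by Lemma \ref{le:focal}, it becomes
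\[
(AJ+BJ')(KJ+DJ')\ \ge\ (AD+KB)JJ'=(1+2KB)JJ' .
\]
By Lemmas \ref{le:power} and \ref{le:focal}, there is $\lambda>1$ such that $1+2KB\ge\lambda$ for all passages.

Let $E\subset M$ be the set of first collisions of passages. By Birkhoff's theorem, almost every $x\in E$ visits $E$ at times $0=n_0<n_1<\cdots$ with $\lim j/n_j>0$. Just before a collision, the Jacobi vector of a tangent vector $(ds,d\theta)$ is $(\sin\theta\,ds,\ \kappa\,ds-d\theta)$ up to signs, where $\kappa$ is the curvature of $\D Q$. This correspondence is invertible and has uniformly bounded norm. Choose $\xi\in T_xM$ so that $JJ'=1$ at the start of the first enlarged interval. Just before the collision $T^{n_j}x$, we have
\[
\lambda^j\le JJ'\le \mathrm{const}\cdot\|D_xT^{n_j}\xi\|^2 .
\]
So the larger Lyapunov exponent is positive almost everywhere on $E$, and hence almost everywhere on $\bigcup_{n\in\mathbb Z}T^nE$.

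It remains to see that this union has full measure. If some guide has $\alpha\ge\pi$, then no segment can cross it, so every orbit meets $E$. The general case is Proposition \ref{pr:null}.
\end{proof}

\begin{remark}
For type B, Lemma \ref{le:focal} gives $\wt\le R(R-r)/(R-2r)$, which is the bound in \cite[Theorem 3.4]{bd}. For type A it gives $\wt<2R$, whereas the bound obtained there is at least $3R$. For $\alpha\ge\pi/2$ it gives $\wt<8R$, whatever the inner radius.
\end{remark}

\section{Orbits that avoid the arcs}\label{se:flat}

\begin{remark}\label{re:example}
Orbits avoiding all arcs can exist under Condition H. Take a square track with four guides having $\alpha=\pi/2$ and $r<R/2$, whose straight guides have as common length a large odd multiple of $R-r$. The chord joining the midpoints of the two ends of a circular guide stays at distance at least $(R+r)/(2\sqrt2)>r$ from the center. The four chords belong to one periodic orbit, which hits only straight walls.
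\end{remark}

\begin{proposition}\label{pr:null}
In every track, almost every orbit hits an arc.
\end{proposition}

The proof uses Fourier series in the direction of the velocity, as in \cite{gk}. Steps 2 and 3 are a version of the localized energy estimate for triangular billiards in \cite[Section 4]{o}, which builds on work of Forni and Moll cited there. In our setting the invariant function vanishes on a sector at every vertex, and this allows us to conclude at once in Step 4.

\begin{proof}
\emph{Step 1: a flat surface.}
Let $Z$ be the set of unit vectors based in $Q$ whose whole trajectory meets $\D Q$ only at interior points of straight walls. The billiard flow is a suspension of $T$, so it suffices to show that $Z$ has zero volume.

Replace each arc by a nearby broken line with the same endpoints, which leaves $\D Q$ perpendicularly at these points and otherwise lies outside $\overline Q$. We obtain a polygonal domain $\Pi\supset Q$ in which the trajectories of $Z$ are still billiard trajectories. Each vertex of $\Pi$ is the tip of a small sector contained in $\Pi\setminus Q$. Glue two copies of $\Pi$ along their boundaries to get a closed, connected, oriented flat surface $S$ with finitely many cone points. The indicator of $Z$ lifts to a function $u$ on the unit tangent bundle of $S$ that is constant along geodesics. Its mean $u_0$ over directions vanishes on a sector at each cone point. We must show that $u_0=0$ almost everywhere.

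\emph{Step 2: smoothing.}
Off the cone points, use oriented isometric coordinates $z\in\mathbb C$ and the direction angle $\varphi$. Let $U_\epsilon$ be the $\epsilon$-neighborhood of the cone points, and let $C$ denote constants independent of the small number $\epsilon$. Fix $\gamma\in(0,1)$ so that all discs of radius $\gamma\epsilon$ centered outside $U_\epsilon$ are embedded Euclidean discs. Put
\[
w=\chi\cdot(\rho*u).
\]
Here $\rho$ is a standard radial mollifier of radius $\gamma\epsilon$, acting in $z$ for fixed $\varphi$. The smooth cutoff $\chi\colon S\to[0,1]$ vanishes on $U_\epsilon$, equals $1$ outside $U_{2\epsilon}$, and satisfies $|\nabla\chi|\le C/\epsilon$. Write $\D=\D/\D z$ and $\Db=\D/\D\bar z$. By the Cauchy--Schwarz inequality and $u^2=u$,
\begin{equation}\label{eq:kernel}
|\D w(z,\varphi)|^2\le C\epsilon^{-4}\int_{|\zeta-z|<\gamma\epsilon}u(\zeta,\varphi).
\end{equation}

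\emph{Step 3: an energy estimate.}
Expand $w=\sum_k w_k(z)e^{ik\varphi}$. A change of coordinates multiplies $w_k$, $\D w_k$ and $\Db w_k$ by constants of modulus one. In particular, the form $\overline{w_k}\,dw_k$ is globally defined, and it vanishes near the cone points. Stokes' theorem gives
\[
e_k:=\int_S|\D w_k|^2=\int_S|\Db w_k|^2 .
\]
Outside $U_{2\epsilon}$ the function $w$ is constant along geodesics, that is, $e^{i\varphi}\D w+e^{-i\varphi}\Db w=0$. There we have $\D w_k=-\Db w_{k+2}$, and so
\[
e_k\le\int_{U_{2\epsilon}}|\D w_k|^2+e_{k+2}.
\]
By Parseval's identity, $e_k\to0$ as $k\to\infty$. Sum over $k=0,2,4,\dots$, and then use Parseval's identity, \eqref{eq:kernel} and $\operatorname{area}U_{2\epsilon}\le C\epsilon^2$. This yields
\begin{equation}\label{eq:energy}
\int_S|\nabla w_0|^2=4e_0\le4\int_{U_{2\epsilon}}\sum_k|\D w_k|^2
\le C\epsilon^{-2}\int_{U_{3\epsilon}}u_0 .
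\end{equation}

\emph{Step 4: conclusion.}
As $\epsilon\to0$, the right side of \eqref{eq:energy} stays bounded and $w_0\to u_0$ in $L^2(S)$. Hence $u_0$ has a square-integrable weak gradient on the complement of the cone points. On almost every small circle about a cone point, $u_0$ is absolutely continuous and vanishes on an arc, so it is bounded by the integral of $|\nabla u_0|$ over that circle. Integrating in polar coordinates, we find
\[
\epsilon^{-2}\int_{U_{3\epsilon}}u_0
\le C\epsilon^{-1}\int_{U_{3\epsilon}}|\nabla u_0|
\le C\|\nabla u_0\|_{L^2(U_{3\epsilon})}\longrightarrow0 .
\]
Now \eqref{eq:energy} shows that $\nabla u_0=0$. Thus $u_0$ is constant, and since it vanishes on a sector, it is zero.
\end{proof}

\end{document}
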